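# An elementary proof that real Gaussian zeros have at least linear variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachièze-Rey proved that linear statistics of the zeros of a non-degenerate stationary Gaussian process have at least linear variance. He also gave a necessary condition for linear growth and a sufficient condition for quadratic growth. His proof, and the shorter one of Assaf, Buckley and Feldheim for intervals, rest on the Wiener chaos expansion of the number of zeros. We give a short proof from first principles. It uses one integral over a planar wedge, the positivity of one variance, and the identity $(1-xy)^2=(1-x^2)(1-y^2)+(x-y)^2$.

## 1. The theorem

Let $X$ be a centred stationary Gaussian process on $\mathbb R$ with continuous paths, covariance $C$ and spectral measure $\mu$:
$$C(t)=\mathbf E[X(0)X(t)]=\int e^{ixt}\mu(dx),\qquad C(0)=1 .$$
We assume that $X$ is *non-degenerate*, meaning that $C$ is not of the form $\cos(\omega t)$ with $\omega\in\mathbb R$. Then $\lambda=\int x^2\mu(dx)$ lies in $(0,\infty]$.

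If $\lambda<\infty$, we rescale time so that $\lambda=-C''(0)=1$. In that case $C$ is of class $\mathcal C^2$, and $t\mapsto X(t)$ is a $\mathcal C^1$ curve in $L^2(\mathbf P)$, with derivative denoted $X'(t)$. The sample paths need not be $\mathcal C^1$.

Let $N(I)$ be the number of zeros of $X$ in $I$, and put
$$N(\varphi)=\sum_{t:\,X(t)=0}\varphi(t),\qquad \varphi_T(t)=\varphi(t/T),\qquad V(T)=\operatorname{Var}N(\varphi_T).$$
A variable that is not in $L^2(\mathbf P)$ has variance $\infty$. We write $\hat\varphi(u)=\int e^{iut}\varphi(t)\,dt$ and $\operatorname{sinc}u=(\sin u)/u$.

**Theorem** (Lachièze-Rey [LR, Theorem 1]). *Let $\varphi$ be piecewise continuous and compactly supported, with $m=\int\varphi\ne0$. Assume that $\varphi\ge0$ or that $\lambda<\infty$.*

**(i)** *We have $\inf_{T>0}V(T)/T>0$.*

**(ii)** *If $\liminf_{T\to\infty}V(T)/T<\infty$, then $\lambda<\infty$ and $C+C''\in L^2(\mathbb R)$. When $\lambda=1$ and $\mu$ has an $L^2$ density near $\pm1$, the condition $C+C''\in L^2$ is equivalent to $C,C''\in L^2$.*

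**(iii)** *If $\mu$ has an atom outside $\{-1,1\}$, then $\inf_{T>0}V(T)/T^2>0$.*

For signed $\varphi$, [LR] assumes *Geman's condition*, namely that $\lambda<\infty$ and $\int_0^\varepsilon t^{-2}(C'(t)-C''(0)t)\,dt<\infty$ for some $\varepsilon>0$. We need only $\lambda<\infty$.

Part (ii) in [LR] also recalls an upper bound of Cuzick [Cu]: under Geman's condition, $C,C''\in L^2$ implies $\operatorname{Var}N([-T,T])=O(T)$. That bound is quoted in [LR] without proof. We likewise only quote it, and it is not used below.

## 2. Earlier proofs and what is new

The proof in [LR] starts from the Kratz–León expansion of the number of zeros in Wiener chaos [KL1, KL2, AW] and keeps the second chaos. This strategy goes back to Slud [Sl]. The expansion converges in $L^2(\mathbf P)$, so it depends on the second-moment theory of zeros [CL, Ge].

The shortest earlier argument I know is that of Assaf, Buckley and Feldheim [ABF], which treats indicators of intervals. From the same expansion and an integration by parts they obtain
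$$\operatorname{Var}N([0,T])\ge\frac1{\pi^2}\int_0^T(T-t)\,\big(C(t)+C''(t)\big)^2\,dt. \tag{1}$$
Ancona and Letendre [AL] and Gass [Ga] treat linear statistics of zeros, again by chaos expansions, under additional smoothness and decay assumptions.

**What is new here is the proof.** It covers the full generality of the theorem, invokes no earlier result about zeros, and computes only first moments of $N$. It makes two simplifications.

1. The chaos expansion is replaced by a computation of the covariance between one sign change and one Gaussian square. The passage from sign changes to zeros is monotone convergence. This removes the Kratz–León theorem and the finite-variance theorems of Cramér–Leadbetter and Geman. It also removes the separate treatment of periodic processes and the approximation of $\varphi$ by step functions in [LR].

2. In [LR], parts (i) and (ii) require cutting $\mu$ away from $\pm1$, showing that it has a density, and applying Lebesgue differentiation. Here they follow from one pointwise inequality, which gives an analogue (6) of (1) for every $\varphi$, including those that change sign.

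**Credit.** Counting dyadic sign changes and excluding tangencies is the classical route to Rice's formula [Y1, Y2], and the wedge probability below is Sheppard's formula. Identity (2) reflects the Kac–Slepian description of a process seen from a zero [KS]. For $\mathcal C^1$ paths it is an instance of the weighted Rice formula [AW, Theorem 6.4], but Geman's condition does not imply $\mathcal C^1$ paths [Ge]. Nguyen [Ng] recently used a weighted Rice formula to identify the second chaos for Gaussian polynomials.

The variable $Q$ below is the second-chaos term of the earlier proofs, and the bound (4) appears, up to its constant, in [LR]. The use of a triangle function also comes from [LR]. The algebraic identity is the Fourier form of the integration by parts in [ABF].

## 3. Proof

### Step 1. Zeros are sign changes

Let $I$ be a bounded interval with distinct dyadic rational endpoints, and let $h=2^{-n}$. Let $N_h(I)$ count the cells $[t,t+h]\subset\bar I$, with $t\in h\mathbb Z$, for which $X(t)X(t+h)<0$.

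**Lemma 1.** *Almost surely, $N_h(I)\uparrow N(I)$ as $h\downarrow0$.*

*Proof.* Almost surely $X$ has no dyadic zero. Then $N_h(I)$ increases under refinement and is at most $N(I)$.

Let $J=[p,p']$ be a rational interval so short that $C(t-p)>0$ on $J$. The process $U(t)=X(t)/C(t-p)-X(p)$, $t\in J$, is uncorrelated with $X(p)$, hence independent of it. Therefore
$$\mathbf P\big(\min\nolimits_JX=0\big)=\mathbf P\big(X(p)=-\min\nolimits_JU\big)=0,$$
and likewise for the maximum. There are countably many such $J$. So almost surely $X$ takes both signs in every neighbourhood of every zero, and by continuity it does so at dyadic points. Given $k$ zeros in $I$, surround them by disjoint open intervals in $I$. For small $h$ each of these contains a counted cell, so $N_h(I)\ge k$. ∎

### Step 2. The wedge

**Lemma 2.** *We have $\mathbf EN(I)=\sqrt\lambda\,|I|/\pi$. Suppose that $\lambda=1$. Let $Y$ belong to the closed linear span of the $X(t)$ in $L^2(\mathbf P)$, and put $r(t)=\mathbf E[YX(t)]$. Then, for every integrable Borel function $\varphi$,*
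$$\mathbf EN(\varphi)=\frac1\pi\int\varphi,\qquad \mathbf E\big[(Y^2-\mathbf EY^2)\,N(\varphi)\big]=\frac1\pi\int\varphi\,(r'^2-r^2). \tag{2}$$

*Proof.* Write $C(h)=\cos2\theta$ with $\theta\in[0,\pi/2]$. As $h\to0$ we have $\theta\to0$ and
$$\Big(\frac{2\sin\theta}{h}\Big)^2=\int x^2\operatorname{sinc}^2(xh/2)\,\mu(dx)\longrightarrow\lambda,$$
by Fatou's lemma and $\operatorname{sinc}^2\le1$. Thus $2\theta/h\to\sqrt\lambda$, and $0<\theta<\pi/2$ for small $h$. The variables
$$S=\frac{X(t+h)+X(t)}{2\cos\theta},\qquad D=\frac{X(t+h)-X(t)}{2\sin\theta}$$
are independent standard Gaussians. A sign change on $[t,t+h]$ is the event
$$A=\{|S|<|D|\tan\theta\}.$$

Write $(D,S)=R(\cos\alpha,\sin\alpha)$. The angle $\alpha$ is uniform and independent of $R$, and $\mathbf ER^2=2$. The event $A$ is the double wedge where $|\alpha|<\theta$ modulo $\pi$, so $\mathbf P(A)=2\theta/\pi$.

Next write $Y=aS+bD+Z$, with $Z$ centred and independent of $(S,D)$. Then
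$$\mathbf E[Y^2\mathbf 1_A]=\frac1\pi\int_{-\theta}^{\theta}\Big(2(a\sin\alpha+b\cos\alpha)^2+\mathbf EZ^2\Big)d\alpha=\frac{2\theta}\pi\,\mathbf EY^2+\frac{\sin2\theta}\pi\,(b^2-a^2).$$
When $\lambda=1$, the function $r$ is $\mathcal C^1$. Hence, uniformly for $t\in \bar I$,
$$a=\frac{r(t+h)+r(t)}{2\cos\theta}\to r(t),\qquad b=\frac{r(t+h)-r(t)}{2\sin\theta}\to r'(t).$$

Sum $\mathbf P(A)$ and $\mathbf E[Y^2\mathbf 1_A]$ over the $|I|/h$ cells. Lemma 1 and monotone convergence give $\mathbf EN(I)=\sqrt\lambda\,|I|/\pi$ and, when $\lambda=1$,
$$\mathbf E[Y^2N(I)]=\frac1\pi\int_I\big(\mathbf EY^2+r'^2-r^2\big). \tag{3}$$
Locally finite measures that agree on dyadic intervals are equal. So, for $\lambda=1$, these formulas identify the measures $\mathbf EN(\cdot)$ and $\mathbf E[Y^2N(\cdot)]$. Both have bounded densities, and integrating $\varphi$ against them gives (2). ∎

### Step 3. Comparison with a quadratic functional

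**Lemma 3.** *If $\lambda=1$ and $\varphi$ is an integrable Borel function, then*
$$\operatorname{Var}N(\varphi)\ge\frac1{2\pi^2}\iint|\hat\varphi(x-y)|^2\,(1-xy)^2\,\mu(dx)\mu(dy). \tag{4}$$

*Proof.* We may assume that $N(\varphi)\in L^2(\mathbf P)$. Put
$$q(s)=X'(s)^2-X(s)^2,\qquad K=C^2-2C'^2+C''^2 .$$
The process $q$ is centred, and it is bounded and continuous in $L^2(\mathbf P)$.

Apply (2) to $Y=X'(s)$, for which $r(t)=-C'(t-s)$, and to $Y=X(s)$, for which $r(t)=C(t-s)$. Subtracting gives
$$\mathbf E[q(s)N(\varphi)]=\frac1\pi\int\varphi(t)K(t-s)\,dt .$$
Centred jointly Gaussian variables satisfy $\operatorname{Cov}(\xi^2,\eta^2)=2(\mathbf E\xi\eta)^2$, so
$$\mathbf E[q(s)q(t)]=2K(t-s).$$
Define $Q=\frac1{2\pi}\int\varphi(s)q(s)\,ds$ as an integral in $L^2(\mathbf P)$. The last two displays give
$$\mathbf E[Q\,N(\varphi)]=\mathbf EQ^2=\frac1{2\pi^2}\iint\varphi(s)\varphi(t)K(t-s)\,ds\,dt .$$
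Hence
$$0\le\operatorname{Var}(N(\varphi)-Q)=\operatorname{Var}N(\varphi)-\mathbf EQ^2 .$$
Finally, the spectral representations of $C$, $C'$ and $C''$ give
$$K(t)=\iint(1-2xy+x^2y^2)\,e^{i(x-y)t}\mu(dx)\mu(dy).$$
By Fubini's theorem, $\mathbf EQ^2$ is the right side of (4). ∎

### Step 4. Proof of the theorem

If $\lambda=\infty$, then $\varphi\ge0$ by hypothesis, and $\varphi_T$ is bounded below by a positive constant on some dyadic interval. Lemma 2 gives $\mathbf EN(\varphi_T)=\infty$. Thus $V(T)=\infty$ for all $T$, and there is nothing more to prove.

Now let $\lambda=1$. Applied to $\varphi_T$, Lemma 3 reads
$$V(T)\ge\frac{T^2}{2\pi^2}\iint|\hat\varphi(T(x-y))|^2\,(1-xy)^2\,\mu(dx)\mu(dy). \tag{5}$$

**Part (iii).** If $x_0\ne\pm1$ is an atom, keep only the point $x=y=x_0$ in (5). For every $T>0$,
$$\frac{V(T)}{T^2}\ge\frac{m^2}{2\pi^2}\,(1-x_0^2)^2\,\mu(\{x_0\})^2>0 .$$

**The main inequality.** Put
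$$G(t)=C(t)+C''(t)=\int(1-x^2)e^{ixt}\mu(dx).$$
This function is real, bounded and continuous. It is not identically zero, since otherwise $C=\cos$.

Choose $\delta>0$ such that $|\hat\varphi|^2\ge m^2/2$ on $[-2\delta,2\delta]$. Then $|\hat\varphi|^2\ge\frac{m^2}2\Delta$ on $\mathbb R$, where
$$\Delta(u)=\Big(1-\frac{|u|}{2\delta}\Big)_+=\frac\delta\pi\int\operatorname{sinc}^2(\delta s)\,e^{ius}\,ds .$$
Use first $(1-xy)^2\ge0$, and then $\Delta\ge0$ together with $(1-xy)^2=(1-x^2)(1-y^2)+(x-y)^2$. For all real $u,x,y$ this gives
$$|\hat\varphi(u)|^2(1-xy)^2\ \ge\ \tfrac{m^2}2\,\Delta(u)\,(1-xy)^2\ \ge\ \tfrac{m^2}2\,\Delta(u)\,(1-x^2)(1-y^2).$$
Insert this in (5) with $u=T(x-y)$. By Fubini's theorem the integrals in $x$ and $y$ separate, and each equals $G(Ts)$. With $c=m^2\delta/(4\pi^3)$ we obtain
$$\boxed{\ \frac{V(T)}T\ \ge\ cT\int\operatorname{sinc}^2(\delta s)\,G(Ts)^2\,ds\ =\ c\int\operatorname{sinc}^2(\delta t/T)\,G(t)^2\,dt .\ } \tag{6}$$
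Fatou's lemma now gives
$$\liminf_{T\to\infty}\frac{V(T)}T\ \ge\ c\int_{\mathbb R}(C+C'')^2\ \in(0,\infty]. \tag{7}$$

**Part (i).** Large $T$ is covered by (7). The middle term of (6) is positive and continuous in $T$, which covers compact subsets of $(0,\infty)$.

For small $T$, let $\varphi$ be supported in an interval of length $L$. By Lemma 2, $\mathbf P(N(\varphi_T)\ne0)\le LT/\pi$. The Cauchy–Schwarz inequality then gives
$$(mT/\pi)^2=\big(\mathbf EN(\varphi_T)\big)^2\le\frac{LT}\pi\,\mathbf E\big[N(\varphi_T)^2\big].$$
Hence $V(T)/T\ge m^2/(\pi L)-m^2T/\pi^2$, which stays bounded away from $0$ as $T\to0$.

**Part (ii).** The necessity of $C+C''\in L^2$ is (7).

For the equivalence, recall that by Plancherel's theorem a finite signed measure has its Fourier transform in $L^2$ exactly when it has an $L^2$ density. Let $B$ be a bounded neighbourhood of $\{-1,1\}$ on which $\mu$ has an $L^2$ density, and suppose that $G\in L^2$. Then $(1-x^2)\mu$ has an $L^2$ density. Since $(1+x^2)/(1-x^2)$ is bounded off $B$, the measure $(1+x^2)\mu$ has an $L^2$ density off $B$. It also has one on $B$, by hypothesis. So $\mu$ and $x^2\mu$ have $L^2$ densities, that is, $C,C''\in L^2$. The converse is immediate. ∎

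**Remark.** Inserting $(1-xy)^2\ge(1-x^2)(1-y^2)$ directly into (4) gives
$$\operatorname{Var}N(\varphi)\ge\frac1{2\pi^2}\iint\varphi(s)\varphi(t)\,G(t-s)^2\,ds\,dt .$$
For $\varphi=\mathbf 1_{[0,T]}$ this is the Assaf–Buckley–Feldheim bound (1), with the same constant.
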